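\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pb}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand\torus{\mathbb T}
\newcommand\bra{\langle}
\newcommand\ket{\rangle}
\newcommand\half{\tfrac12}
\newcommand\Ham{\operatorname{Ham}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{An elementary solution of the Riemann-Hilbert problem
for uncoupled BPS structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
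\noindent We give an elementary proof of Barbieri's theorem: the meromorphic
Riemann-Hilbert problem of a finite uncoupled BPS structure can be solved for
every constant term, and its unique minimal solution is a product of Gamma
functions. We write each Stokes factor as a two-sided product of translates of
one elementary function, and obtain the solution by cutting this product in half.
\end{abstract}

\section*{Introduction}

Bridgeland \cite{Br} associated a Riemann-Hilbert problem with a BPS structure
and a point $\xi$ of its twisted torus. Inspired by a calculation of Gaiotto
\cite{Ga}, he solved it for finite, integral, uncoupled structures when $\xi$
equals $1$ on the active classes. Barbieri \cite[Theorem 4.4]{Ba} proved that
every $\xi$ can be treated once poles are allowed. Her solution is built from
\begin{equation}\label{Lambda}
\Lambda_x(y)=\frac{\Gamma(x+y)\,e^y}{\sqrt{2\pi}\;y^{x+y-1/2}} .
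\end{equation}
This paper gives a short, self-contained proof of her theorem.

The shortest earlier argument known to us starts from \eqref{Lambda} and checks
its properties, see \cite[Lemma 3.1]{Ba} and \cite[Section 2.3]{BBS}. Its
analytic content lies in two quoted theorems. After a change of variables, the
jumping condition is Euler's reflection formula, and the asymptotic condition is
Stirling's formula for $\Gamma(x+y)$, uniformly in the sectors
$|\arg y|\le\pi-\delta$. The proof in \cite{Ba} also appeals to an integral
representation, derived from Binet's second formula, and to a contour
deformation. Other constructions use Cauchy integrals \cite{FGS} or, for
structures of hypergeometric type, Borel summation \cite{IK}.

The simplification offered here is that none of these results is needed. Both
conditions come from a single estimate, $E_a(v)=1+O(v^{-2})$, for an elementary
function $E_a$. The only tools are normally convergent products and Liouville's
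theorem. The Gamma function plays no part in existence or uniqueness, and its
definition is enough to recognise the answer.

The method has classical sources. For $a=-\half$, the logarithm of our half
product is, up to sign, Gudermann's series \cite{Gu}. The closest earlier
argument is Birkhoff's \cite{Bi}: he defined $\Gamma$ by the corresponding limit
and derived its properties using periodicity and Liouville's theorem (see also
the account in \cite[Section 2]{PM}). Splitting an infinite product is a
standard device of the Wiener-Hopf method \cite{No}. What we add is a factor
depending on a parameter, whose symmetry matches the symmetry
$\gamma\mapsto-\gamma$ of a BPS structure and which handles all $\xi$ at once.
\smallskip

\noindent\textbf{The problem.} Sections \ref{sec_bps} and \ref{sec_pb} contain the
definitions, including a precise form of minimality.
\smallskip

\noindent\textbf{A product formula.} In Section \ref{sec_an} we prove that
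\[
1+e^{2\pi i(a+y)}=\prod_{\nu\in\Z+\frac12}E_a(y+\nu),\qquad \Im y>0 .
\]
The factors with $\nu>0$ are holomorphic off $\R_{\le0}$, and those with $\nu<0$
off $\R_{\ge0}$. Each of the two half products tends to $1$ far from its cut.
\smallskip

\noindent\textbf{Solutions and connection.} In Section \ref{sec_sol} we assign one
half to an active class $\gamma$ and the other to $-\gamma$, and deduce the main
result, Theorem \ref{main}. Section \ref{sec_conn}, which is not needed for the
proof, recovers the connection of \cite{Ba}.

\section{BPS structures and conventions}\label{sec_bps}

The terminology is that of \cite{Br,Ba}.

\begin{definition}
A \emph{finite integral BPS structure} $(\Gamma,Z,\Omega)$ consists of a lattice
$\Gamma$ of finite rank with an integral skew-symmetric form $\bra-,-\ket$, a
homomorphism $Z:\Gamma\to\C$, and a finitely supported even function
$\Omega:\Gamma\to\Z$. A class $\gamma$ is \emph{active} if $\Omega(\gamma)\ne0$,
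and it is then required that $Z(\gamma)\neq0$. The structure is \emph{uncoupled}
if any two active classes pair to zero.
\end{definition}

Throughout we fix such a structure, assumed uncoupled, and a point $\xi$ of the
\emph{twisted torus}
\[
\torus=\big\{\xi:\Gamma\to\C^*\ :\
\xi(\alpha+\beta)=(-1)^{\bra\alpha,\beta\ket}\xi(\alpha)\xi(\beta)\big\}.
\]
The \emph{active rays} are the rays $\ell_\gamma=\R_{>0}Z(\gamma)$ with $\gamma$
active. For a non-active ray $r=\R_{>0}\,v$ we put
\[
\HH_r=\{t:\Re(t/v)>0\},\qquad
\Gamma_r=\{\gamma\text{ active}:\Im(v/Z(\gamma))>0\}.
\]
Thus $\Gamma_r$ contains exactly one class from each active pair $\pm\gamma$.

\subsubsection*{Logarithms}
Since $\xi(-\gamma)=\xi(\gamma)^{-1}$, we can choose numbers $\theta(\gamma)$,
for $\gamma$ active, with
\begin{equation}\label{theta}
e^{\theta(\gamma)}=\xi(\gamma),\qquad \theta(\gamma)+\theta(-\gamma)=2\pi i .
\end{equation}
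The choice is \emph{normalised} if every $\theta(\gamma)$ lies in the open upper
half-plane or in $\R_{\ge0}$. Normalised choices exist. If
$\xi(\gamma)\notin\R_{>0}$, take $0<\Im\theta(\pm\gamma)<2\pi$, as in \cite{Ba}.
Otherwise label the pair so that $\xi(\gamma)\ge1$, and take $\theta(\gamma)$ real.

Complex powers are always defined by the principal logarithm.

\section{The Riemann-Hilbert problem}\label{sec_pb}

A \emph{critical point} of $\gamma\in\Gamma$ is a point of $\C^*$ of the form
$Z(\gamma)/\vartheta$ with $e^\vartheta=\xi(\gamma)$. For active $\gamma$ these
are the zeroes of
\[
S_\gamma(t)=1-\xi(\gamma)e^{-Z(\gamma)/t}.
\]

\begin{pb}[{\cite[Problem 2.6]{Ba}}]\label{RH}
Find meromorphic functions $Y_{\beta,r}$ on $\HH_r$, indexed by $\beta\in\Gamma$
and by the non-active rays $r$, with the following properties.
\begin{itemize}
\item[$RH_0$] $Y_{\beta,r}$ has finitely many zeroes and poles, and each of them
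is a critical point of some class.
\item[$RH_1$] If $r_1,r_2$ bound a convex sector $\Delta$, in clockwise order,
then on $\HH_{r_1}\cap\HH_{r_2}$
\[
Y_{\beta,r_1}=Y_{\beta,r_2}\prod_{Z(\gamma)\in\Delta}
S_\gamma^{\,\Omega(\gamma)\bra\beta,\gamma\ket}.
\]
\item[$RH_2$] $Y_{\beta,r}(t)\to1$ as $t\to0$ in $\HH_r$.
\item[$RH_3$] For some $k=k(\beta,r)$, one has
$|t|^{-k}<|Y_{\beta,r}(t)|<|t|^k$ for all large $t\in\HH_r$.
\end{itemize}
\end{pb}

\begin{definition}\label{minimal}
A solution is \emph{minimal} if every zero or pole $t$ of every $Y_{\beta,r}$ is
a critical point of an active class $\gamma$ such that the line $\R Z(\gamma)$
separates $t$ from $r$. A point on the line is counted on the side to which a
small clockwise rotation moves it.
\end{definition}

This makes precise the requirement of \cite[Definition 2.8]{Ba} that the zeroes
and poles belonging to $\gamma$ stay on one side of $\ell_\gamma$. We do not have
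to assume that they are simple. The two definitions are compared in
Section \ref{sec_rel}.

\section{A product formula}\label{sec_an}

For $a\in\C$ and $v\in\C\setminus[-\half,\half]$ define
\begin{equation}\label{E}
E_a(v)=(v+a)\exp\left(-\int_{v-1/2}^{v+1/2}\Big(\log s+\frac as\Big)\,ds\right).
\end{equation}
The path is the horizontal segment. It has length $1$, so all continuous branches
of $\log$ along it give the same value of $E_a(v)$. The function $E_a$ is
holomorphic, and its only possible zero is a simple one at $v=-a$.

\begin{lem}\label{lemE}
We have $E_{-a}(-v)=E_a(v)$, and $E_a(v)=1+O(v^{-2})$ as $v\to\infty$.
\end{lem}

\begin{proof}
Taking $\log v$ out of the integral gives
\[
E_a(v)=\Big(1+\frac av\Big)\exp\left(-\int_{-1/2}^{1/2}
\Big(\log\Big(1+\frac sv\Big)+\frac a{v+s}\Big)\,ds\right).
\]
The substitution $s\mapsto-s$ proves the symmetry. The integrand is
$(s+a)/v+O(v^{-2})$, so the exponential is $1-a/v+O(v^{-2})$.
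\end{proof}

From now on $\nu$ runs over $\Z+\half$. By Lemma \ref{lemE} the product
\begin{equation}\label{P}
P_a(y)=\prod_{\nu>0}E_a(y+\nu),\qquad y\in\C\setminus\R_{\le0},
\end{equation}
converges normally. Hence $P_a$ is holomorphic, and its zeroes are simple and
are the points $-a-\nu$, $\nu>0$, that lie in its domain.

In consecutive factors the paths of integration join up, and $(s+a)\log s-s$ is
a primitive of the integrand in \eqref{E}. So for integers $M<N$ with
$y+M\notin\R_{\le0}$,
\begin{equation}\label{tel}
\prod_{M<\nu<N}E_a(y+\nu)
=e^{N-M}\,\frac{(y+M)^{y+a+M}}{(y+N)^{y+a+N}}\prod_{M<\nu<N}(y+a+\nu).
\end{equation}

\begin{lem}\label{lemP}
Let $d(y)$ be the distance from $y$ to $\R_{\le0}$.
\begin{enumerate}
\item $P_a(y)\to1$ as $d(y)\to\infty$.
\item For some $k$ we have $|y|^k<|P_a(y)|<|y|^{-k}$ for all small
$y\notin\R_{\le0}$.
\end{enumerate}
\end{lem}

\begin{proof}
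1. For $\nu>0$ we have $|y+\nu|\ge d(y)$. For each integer $j\ge0$, at most two
$\nu$ satisfy $j\le|\Re y+\nu|<j+1$. By Lemma \ref{lemE}, for large $d(y)$,
\[
\sum_{\nu>0}|E_a(y+\nu)-1|\le C\sum_{j\ge0}\max(d(y),j)^{-2}=O\big(1/d(y)\big).
\]

2. The factors with $\nu>1$ have a product holomorphic on $|y|<1$. Applying
\eqref{tel} to the remaining factor gives $P_a(y)=y^{y+a}h(y)$, with $h$
holomorphic near $0$ and not identically zero. Finally,
$|y^{y+a}|/|y|^{\Re a}$ stays between two positive constants as $y\to0$.
\end{proof}

\begin{thm}\label{split}
For $\pm\Im y>0$,
\[
P_a(y)\,P_{-a}(-y)=\prod_{\nu}E_a(y+\nu)=1+e^{\pm2\pi i(y+a)} .
\]
\end{thm}

\begin{proof}
The first equality is the symmetry in Lemma \ref{lemE}. Let $Q$ be the product
divided by the right-hand side, a meromorphic function on $\C\setminus\R$. It has
period $1$, and by Lemma \ref{lemP} it tends to $1$ uniformly as
$|\Im y|\to\infty$. If $Q$ extends to an entire function, it is therefore
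bounded, and Liouville's theorem gives $Q=1$.

To extend $Q$ to a disc $|y|<\rho$, take an even integer $N>\rho+|a|$. The
product over $|\nu|>N$ is holomorphic on the disc. The product over $|\nu|<N$ is
given by \eqref{tel} with $M=-N$, where the only term not holomorphic on the
disc is
\[
(y-N)^{y+a-N}=e^{\pm\pi i(y+a)}\,(N-y)^{y+a-N}.
\]
The same exponential occurs in
\[
1+e^{\pm2\pi i(y+a)}=e^{\pm\pi i(y+a)}\cdot2\cos\pi(y+a),
\]
and so it cancels in $Q$. Thus $Q$ is a holomorphic function on the disc times
\[
\frac{\prod_{|\nu|<N}(y+a+\nu)}{\cos\pi(y+a)} .
\]
The zeroes of the denominator are simple. Those in the disc are zeroes of the
numerator, because $|y+a|<N$ there. Hence $Q$ extends holomorphically.
\end{proof}

This is all the analysis needed to solve Problem \ref{RH}. The next lemma
expresses $P_a$ in closed form. We use Euler's definition of the Gamma function,
\[
\frac1{\Gamma(u)}=\lim_{N\to\infty}\frac{u(u+1)\cdots(u+N-1)}{N!\,N^{u-1}},
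\]
which gives $\Gamma(1)=1$ and $\Gamma(u+1)=u\Gamma(u)$ at once.

\begin{lem}\label{closed}
$P_a(y)=\Lambda_{a+1/2}(y)^{-1}$.
\end{lem}

\begin{proof}
With $u=y+a+\half$ and $M=0$, formula \eqref{tel} reads
\[
\prod_{0<\nu<N}E_a(y+\nu)=\frac{u(u+1)\cdots(u+N-1)}{N!\,N^{u-1}}\cdot
\frac{y^{y+a}}{(1+y/N)^{y+a+N}}\cdot\frac{N!\,e^N}{N^{N+1/2}} .
\]
Taking $a=0$, $y=\half$ shows that the last factor has a limit $c>0$. Therefore
\[
P_a(y)=c\,y^{y+a}e^{-y}/\Gamma(y+a+\half)
\]
for all $a$ and $y$. Now put $a=-\half$ and $y=i\epsilon$ in Theorem \ref{split},
and let $\epsilon\downarrow0$. The moduli of the outer terms are asymptotic to
$c^2\epsilon$ and $2\pi\epsilon$, so $c=\sqrt{2\pi}$.
\end{proof}

\section{Solution of the problem}\label{sec_sol}

\subsection{A pair of active classes}

Fix logarithms satisfying \eqref{theta}. For an active class $\gamma$ set
\[
a_\gamma=\frac{\theta(\gamma)}{2\pi i}-\frac12,\qquad
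y_\gamma=-\frac{Z(\gamma)}{2\pi i\,t},\qquad
f_\gamma(t)=P_{a_\gamma}(y_\gamma).
\]
Both $a_\gamma$ and $y_\gamma$ change sign with $\gamma$.

\begin{prop}\label{pair}
Let $\gamma$ be an active class.
\begin{enumerate}
\item If $\Re(Z(\gamma)/t)>0$, then $f_\gamma(t)f_{-\gamma}(t)=S_\gamma(t)$.
\item If $\gamma\in\Gamma_r$, then $f_\gamma$ is holomorphic on $\HH_r$ and
satisfies $RH_0$, $RH_2$, $RH_3$. Its zeroes are simple, and have the form
$Z(\gamma)/(\theta(\gamma)+2\pi ik)$ with $k\in\Z_{\ge0}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part 1 is Theorem \ref{split}, since $2\pi\Im y_\gamma=\Re(Z(\gamma)/t)$ and
$e^{2\pi i(y_\gamma+a_\gamma)}=-\xi(\gamma)e^{-Z(\gamma)/t}$.

For part 2, write $r=e^{i\phi}\ell_\gamma$ with $0<\phi<\pi$. The map
$t\mapsto y_\gamma$ sends $\HH_r$ onto the half-plane $-\phi<\arg y<\pi-\phi$, on
which $d(y)\ge|y|\sin\phi$. So $f_\gamma$ is holomorphic, and Lemma \ref{lemP}
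gives $RH_2$ and $RH_3$. The zeroes $y_\gamma=-a_\gamma-k-\half$ have the stated
form. As $k\to\infty$ these points tend to $t=0$, so by $RH_2$ only finitely many
lie in $\HH_r$.
\end{proof}

\begin{exm}\label{A1}
The doubled $A_1$ structure has $\Gamma=\Z\alpha\oplus\Z\alpha^\vee$ with
$\bra\alpha,\alpha^\vee\ket=1$ and $Z(\alpha^\vee)=0$. Its only active classes
are $\pm\alpha$, with $\Omega(\pm\alpha)=1$. Write $z=Z(\alpha)$ and
$\theta=\theta(\alpha)$. By Lemma \ref{closed},
\[
f_\alpha^{-1}=\Lambda_{\frac{\theta}{2\pi i}}\Big(-\frac z{2\pi it}\Big),\qquad
f_{-\alpha}=\Lambda_{1-\frac{\theta}{2\pi i}}\Big(\frac z{2\pi it}\Big)^{-1}.
\]
These are the functions $Y_-$ and $Y_+$ of \cite[Proposition 4.3]{Ba}.
\end{exm}

\subsection{The general case}

\begin{thm}\label{main}
Let $(\Gamma,Z,\Omega)$ be a finite, integral, uncoupled BPS structure, and let
$\xi\in\torus$ be arbitrary.
\begin{enumerate}
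\item For any choice of logarithms \eqref{theta}, Problem \ref{RH} is solved by
\begin{equation}\label{sol}
Y_{\beta,r}(t)=\prod_{\gamma\in\Gamma_r}
f_\gamma(t)^{\Omega(\gamma)\bra\beta,\gamma\ket}
=\prod_{\gamma\in\Gamma_r}\Lambda_{\frac{\theta(\gamma)}{2\pi i}}
\Big(-\frac{Z(\gamma)}{2\pi it}\Big)^{\Omega(\gamma)\bra\gamma,\beta\ket}.
\end{equation}
\item The solutions are exactly the families $R_\beta Y_{\beta,r}$, where
$R_\beta$ is a rational function with $R_\beta(0)=1$ whose zeroes and poles in
$\C^*$ are critical points. In particular, a solution is determined by the
positions and orders of its zeroes and poles.
\item There is a unique minimal solution. It is given by \eqref{sol} with
normalised logarithms.
\end{enumerate}
\end{thm}

\begin{proof}
1. The two products agree by Lemma \ref{closed}. Conditions $RH_0$, $RH_2$ and
$RH_3$ are preserved by products and inverses, so they follow from
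Proposition \ref{pair}.

In $RH_1$ we may assume that $\Delta$ has angle less than $\pi$, since otherwise
the half-planes are disjoint. The set $\Gamma_{r_2}$ is obtained from
$\Gamma_{r_1}$ by replacing each $\gamma$ such that $Z(\gamma)\in\Delta$ with
$-\gamma$. The exponent in \eqref{sol} is odd in $\gamma$, so
\[
\frac{Y_{\beta,r_1}}{Y_{\beta,r_2}}
=\prod_{\substack{\gamma\text{ active}\\ Z(\gamma)\in\Delta}}
(f_\gamma f_{-\gamma})^{\Omega(\gamma)\bra\beta,\gamma\ket}.
\]
Each such $Z(\gamma)$ is the sum of a vector in $r_1$ and a vector in $r_2$.
Hence $\Re(Z(\gamma)/t)>0$ on $\HH_{r_1}\cap\HH_{r_2}$, and there
$f_\gamma f_{-\gamma}=S_\gamma$.

2. This is the usual Liouville argument, as in \cite{Br} and
\cite[Proposition 2.7]{Ba}. Let $Y'$ be any solution. By $RH_1$ the quotients
$Y'_{\beta,r}/Y_{\beta,r}$ glue to a meromorphic function $R_\beta$ on $\C^*$.
Three of the half-planes $\HH_r$ cover $\C^*$. So by $RH_2$ the function
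$R_\beta$ extends to $0$ with value $1$, and by $RH_3$ it has at most a pole at
$\infty$. It is therefore rational, and by $RH_0$ its zeroes and poles in $\C^*$
are critical points. Conversely, multiplication by such a function preserves all
four conditions. A rational function with value $1$ at $0$ and no zeroes or poles
in $\C^*$ equals $1$, which gives the last assertion.

3. Let the logarithms be normalised. A zero or pole of \eqref{sol} has the form
$t=Z(\gamma)/(\theta(\gamma)+2\pi ik)$ with $\gamma\in\Gamma_r$ and $k\ge0$. Then
$-\pi<\arg(t/Z(\gamma))\le0$, while $r=e^{i\phi}\ell_\gamma$ with $0<\phi<\pi$.
So $\R Z(\gamma)$ separates $t$ from $r$, and \eqref{sol} is minimal.

Let $Y'$ be another minimal solution, and let $t\in\C^*$. For small $\epsilon>0$
the ray $r$ through $e^{-i\epsilon}t$ is non-active, $t$ lies in $\HH_r$, and no
line $\R Z(\gamma)$ with $\gamma$ active separates $t$ from $r$. Thus
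$Y_{\beta,r}(t)$ and $Y'_{\beta,r}(t)$ both lie in $\C^*$. It follows that
$R_\beta$ has no zeroes or poles in $\C^*$, so $R_\beta=1$.
\end{proof}

\subsection{Relation with the statement in \cite{Ba}}\label{sec_rel}

Theorem \ref{main} contains \cite[Theorem 4.4]{Ba}, together with the uniqueness
statement \cite[Proposition 2.7]{Ba}. Two points of formulation deserve comment.
\smallskip

\noindent\emph{Minimality.} Definition 2.8 of \cite{Ba} asks that the zeroes and
poles belonging to $\gamma$ be simple and on one side of $\ell_\gamma$, without
naming the side. We have taken the side shown in the figure of
\cite[Section 4.1]{Ba}. Some such specification is necessary. In Example \ref{A1}
with $z=1$ and $\theta=\pi i$, the functions $Y_{\alpha^\vee,r}$ have no zeroes or
poles. Multiplying them by $1-\pi it$ gives a second solution, with at most one
simple zero in each half-plane.

Simplicity has to be understood for each factor, before it is raised to the power
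$\Omega(\gamma)\bra\beta,\gamma\ket$, because $RH_1$ makes the orders jump by
these integers. In this sense it holds for our minimal solution, by
Proposition \ref{pair}.
\smallskip

\noindent\emph{The formula.} By Example \ref{A1}, formula \eqref{sol} is the
superposition of the doubled $A_1$ solutions of \cite{Ba}, which is how the
general solution is described there. The formula displayed in
\cite[Section 4.2]{Ba} has $\theta(\gamma)$ in place of $\theta(\gamma)/2\pi i$,
and different signs. As printed it does not reduce to the $A_1$ solution, and we
regard these differences as misprints.

\section{The connection}\label{sec_conn}

Let $\xi$ vary in a small open subset of $\torus$. Choose holomorphic logarithms
$\theta(\beta)$ of the $\xi(\beta)$, satisfying \eqref{theta} on active classes.
We view $Z$ as the vector field sending $\theta(\beta)$ to $Z(\beta)$. We put
$\Ham_F=\{F,-\}$, where $\{\theta(\gamma),\theta(\beta)\}=\bra\gamma,\beta\ket$.
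The torus-valued solution corresponding to \eqref{sol} has logarithmic components
\[
\psi_\beta=\theta(\beta)-Z(\beta)/t+\log Y_{\beta,r}.
\]

\begin{prop}
Let $F=-\pi i\sum_{\gamma\in\Gamma_r}\Omega(\gamma)\,a_\gamma^2$, which does not
depend on $r$. Away from the zeroes and poles of $Y_{\beta,r}$,
\[
\frac{\partial\psi_\beta}{\partial t}
=\Big(\frac Z{t^2}-\frac{\Ham_F}t\Big)\psi_\beta .
\]
\end{prop}

\begin{proof}
On functions of $(a,y)=(a_\gamma,y_\gamma)$, the operator $\partial_t-Z/t^2$ acts
as $(y/t)(\partial_a-\partial_y)$. Lemma \ref{closed} gives
$(\partial_a-\partial_y)\log P_a(y)=-a/y$. Therefore
\[
\Big(\partial_t-\frac Z{t^2}\Big)\psi_\beta
=-\frac1t\sum_{\gamma\in\Gamma_r}\Omega(\gamma)\bra\beta,\gamma\ket\,a_\gamma
=-\frac1t\,\{F,\theta(\beta)\}.
\]
Since the structure is uncoupled, $\{F,\log Y_{\beta,r}\}=0$. So
$\{F,\theta(\beta)\}=\Ham_F\psi_\beta$.
\end{proof}

Up to a constant, $F$ is the quadratic expression for $F_\Omega$ found in
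\cite[Section 5]{Ba}. Our sign for the Hamiltonian term agrees with the
introduction of \cite{Ba}; Theorem 5.1 there is printed with the opposite sign.

\end{document}
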